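\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introproblem}[introthm]{Problem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
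\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\title[Perfect factorizations and Artin--Rees bounds]{Perfect factorizations and uniform Artin--Rees bounds for resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Artin--Rees lemma, syzygies, perfect complexes, excellent rings, formal functions, Andr\'e--Quillen homology}

\subjclass[2020]{13D02 (primary), 13D09, 13F40, 13D03, 14F08}

\begin{document}

\begin{abstract}
For an excellent ring $R$ of finite Krull dimension $d$, we find an integer $k$ such that $R/I^{n+k}\to R/I^n$ factors through a perfect complex of length $d$, for every ideal $I$ and every $n$. It follows that a single Artin--Rees number serves all ideals and all steps of a free resolution. This answers the non-local form of a question of Eisenbud and Huneke. We also obtain versions of the theorem on formal functions, and of theorems of Andr\'e and Levin on powers of ideals, whose constants do not depend on the ideal.
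\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $N\subseteq M$ be finitely generated modules over a Noetherian ring $R$, and let $I$ be an ideal. The Artin--Rees lemma provides an integer $k$ with $I^{n+k}M\cap N\subseteq I^nN$ for all $n$. The dependence of $k$ on these data has been studied in two directions.

In the first direction the modules are fixed and the ideal varies. Eisenbud and Hochster considered the family of maximal ideals \cite{EHo}. Huneke then showed that one $k$ serves all ideals over large classes of rings, and conjectured the same for every excellent ring of finite Krull dimension \cite{Hun}. His conjecture was recently proved by Ma, McDonald, R.G., and Schwede \cite{MMRS}.

In the second direction the pair $N\subseteq M$ runs through the syzygies of a module, each sitting in its free module. Over a singular ring this is usually an infinite family. Eisenbud and Huneke asked whether, over a local ring, one $k$ serves the whole resolution, and whether it can also be chosen independently of $I$ \cite{EHu}. Striuli treated local rings of dimension at most two \cite{Str}, and Aberbach, Hosry, and Striuli treated all local rings \cite{AHS}. The following problem is the non-local form of that question. Its case $i=0$ is equivalent to Huneke's conjecture.

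\begin{introproblem}\label{prob:main}
Let $R$ be an excellent ring of finite Krull dimension, and let $(F,\partial)$ be a free resolution of a finitely generated $R$-module. Is there an integer $k$ such that
\[
I^{n+k}F_i\cap \partial F_{i+1}\subseteq I^n\,\partial F_{i+1}
\]
for all ideals $I$, all $n\geq 1$, and all $i\geq 0$?
\end{introproblem}

The closest earlier results are \cite{AHS}, which gives a constant for each prime of $R$, and \cite{MMRS}, which gives a constant for each $i$. We have not found an answer to Problem~\ref{prob:main} in the literature. We obtain one from a statement in which no module appears: the thickenings $R/I^n$ behave, after a bounded shift, as though $R$ were regular. It is proved as Theorem~\ref{thm:factorization}.

\begin{introthm}\label{introthm:factorization}
Let $R$ be an excellent ring of Krull dimension at most $d$, where $d\geq 1$. There is an integer $k$ such that, for every ideal $I$ and every $n\geq 1$, the surjection $R/I^{n+k}\to R/I^n$ factors in $D(R)$ through a complex of finitely generated projective modules concentrated in homological degrees $0,\dots,d$.
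\end{introthm}

The length cannot be smaller than $\dim R$; see Example~\ref{ex:sharp}. From degree $d$ onward, the resulting Artin--Rees number depends on the ring alone, and the module need not be finitely generated. The next statement, which is Theorem~\ref{thm:syzygies}, settles Problem~\ref{prob:main}.

\begin{introthm}\label{introthm:syzygies}
Let $R$, $d$, and $k$ be as in Theorem~\ref{introthm:factorization}, and let $(F,\partial)$ be a flat resolution of any $R$-module $M$. Then $I^{n+k}F_i\cap \partial F_{i+1}\subseteq I^n\partial F_{i+1}$ for all $I$, all $n\geq 1$, and all $i\geq d$. If $M$ is finitely generated, then the same holds for all $i\geq 0$, with a constant depending only on $R$ and $M$.
\end{introthm}

Theorem~\ref{thm:schemes} extends the factorization to separated schemes. The same method also controls cohomology along a proper morphism. It gives the following refinement of Grothendieck's theorem on formal functions \cite[\S 4.1]{EGA3}, stated below as Theorem~\ref{thm:formal_functions}.

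\begin{introthm}
Let $X$ be proper over an excellent ring $R$ of finite Krull dimension, and let $\cF$ be a coherent sheaf on $X$. There is an integer $l$ such that, for all ideals $I$ of $R$ and all $i$, the kernels and cokernels of
\[
H^i(X,\cF)/I^nH^i(X,\cF)\to H^i(X,\cF/I^n\cF)
\]
form inverse systems whose $l$-fold transition maps vanish.
\end{introthm}

Andr\'e showed that the transition maps between the quotients $R/I^n$ eventually vanish on Tor and on cotangent homology \cite[Chapter X]{And}. Levin showed that $R\to R/\fm^n$ is Golod for large $n$ when $(R,\fm)$ is local \cite{Lev}; see \cite{HWY} for powers of other ideals in regular local rings. Proposition~\ref{prop:bounds} and Corollary~\ref{cor:golod} give bounds that are independent of the ideal, the prime, and the homological degree.

\begin{introcor}
Let $R$, $d$, and $k$ be as in Theorem~\ref{introthm:factorization}, with $k$ chosen as in Section~\ref{sec:factorization_proofs}, and let $I$ be any ideal.
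\begin{enumerate}
\item The surjection $R/I^{dn+k}\to R/I^n$ induces the zero map on Andr\'e--Quillen homology over $R$ in all degrees at least two, with coefficients in any $R/I^n$-module.
\item The homomorphism $R_\fp\to R_\fp/I^nR_\fp$ is Golod for every prime $\fp\supseteq I$ and every $n\geq 2k+2$.
\end{enumerate}
\end{introcor}

The deep input to all of these results is the theorem of \cite{MMRS}, and our constants are only as effective as the ones found there. We apply it to a single module over a polynomial ring, namely $R[x_1,\dots,x_d]/(x_1,\dots,x_d)$, and translate the variables by the generators of a reduction of $I$. This compares the powers of $I$ with derived powers, which are perfect. For one fixed ideal such comparisons are classical \cite[Expos\'e II]{SGA2}, and they are used for derived rings in \cite{KST}. Derived powers, in the form of the complexes of \cite{BE}, also play a central role in \cite{MMRS}. Passing to reductions is a step taken in both \cite{Hun} and \cite{AHS}.

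\begin{notation}
Rings are commutative, and excellent rings are Noetherian. Complexes of modules are indexed homologically unless upper indices are used. We write:
\begin{enumerate}
\item $D(R)$ for the derived category of $R$-modules;
\item $D_{\operatorname{Qcoh}}(X)$ for the derived category of complexes on a scheme $X$ with quasi-coherent cohomology;
\item $\tau_{\geq j}C$ for the truncation of $C$ that retains $H_i(C)$ for $i\geq j$;
\item $\overline{I}$ for the integral closure of an ideal $I$.
\end{enumerate}
\end{notation}

\section{Uniformity}
\label{sec:uniformity}

Here we collect the known results that the proofs use. Our reference for integral closures and reductions is \cite{HS}.

\begin{theorem}[\cite{MMRS}]\label{thm:MMRS}
Let $T$ be an excellent ring of finite Krull dimension.
\begin{enumerate}
\item For finitely generated $T$-modules $N\subseteq M$, there is an integer $a$ such that $\fa^{n+a}M\cap N\subseteq \fa^nN$ for all ideals $\fa$ and all $n\geq 1$.
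\item If $T$ is reduced, there is an integer $c$ such that $\overline{\fa^{n+c}}\subseteq\fa^n$ for all ideals $\fa$ and all $n\geq 1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of Theorem~\ref{thm:MMRS} pass to algebras of finite type. The constants $a$ and $c$ remain valid in every localization of $T$. Indeed, every ideal of a localization is extended from $T$, and products, finite intersections, and integral closures commute with localization.
\end{remark}

\begin{definition}
An inverse system $(V_n)_{n\geq 1}$ in an additive category is \textbf{$a$-null} if $V_{n+a}\to V_n$ is zero for all $n$. A morphism of inverse systems of modules is an \textbf{$a$-isomorphism} if its kernel and cokernel are $a$-null.
\end{definition}

\begin{remark}\label{rmk:null}
Subsystems and quotients of an $a$-null system of modules are $a$-null. An extension of an $a$-null system by an $a'$-null system is $(a+a')$-null. Hence the composite of an $a$-isomorphism and an $a'$-isomorphism is an $(a+a')$-isomorphism.
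\end{remark}

\begin{example}\label{ex:tor}
Let $(F,\partial)$ be a flat resolution of a $T$-module $M$. For $i\geq 0$ there is an isomorphism, natural in the ideal $\fa$,
\begin{equation}\label{eq:tor}
\Tor_{i+1}^T(M,T/\fa)\cong\Tor_1^T(F_i/\partial F_{i+1},T/\fa)\cong\frac{\fa F_i\cap\partial F_{i+1}}{\fa\,\partial F_{i+1}}.
\end{equation}
Suppose $T$ is as in Theorem~\ref{thm:MMRS}, $M$ is finitely generated, and $j\geq 1$ is fixed. Then there is an integer $a$ such that the system $\Tor_j^{S}(M\otimes_TS,S/\fa^n)$ is $a$-null for every localization $S$ of $T$ and every ideal $\fa$ of $S$.
\end{example}

\begin{remark}\label{rmk:ghost}
Let $C_0\to C_1\to\dots\to C_d$ be morphisms in the derived category of an abelian category. Assume that each $C_j$ has homology only in degrees $1,\dots,d$, and that each morphism is zero on homology. It is standard that the composite is zero. To see this, note that the map $\tau_{\geq j}C_{j-1}\to\tau_{\geq j}C_j\to H_j(C_j)[j]$ is determined by its effect on $H_j$, so it vanishes. Thus $\tau_{\geq j}C_{j-1}\to \tau_{\geq j}C_j$ factors through $\tau_{\geq j+1}C_j$. By induction, the composite factors through $\tau_{\geq d+1}C_d=0$.
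\end{remark}

\begin{definition}
A \textbf{test ring} for a Noetherian ring $R$ is a ring $A=R[t]_{\fp R[t]}$, where $\fp$ is a prime of $R$ and $t$ is an indeterminate. A subscript $A$ denotes base change along $R\to A$.
\end{definition}

\begin{remark}\label{rmk:test}
Test rings have the following two properties.
\begin{enumerate}
\item The ring $A$ is faithfully flat over $R_\fp$. So an element of an $R$-module, or a map of $R$-modules, is zero if it becomes zero over every test ring.
\item The ring $A$ is local with infinite residue field, and $\dim A\leq\dim R$. Suppose $\dim R\leq d$ and $d\geq 1$. Then every ideal $I$ of $A$ has a \textbf{reduction} generated by $d$ elements, that is, an ideal $J=(f_1,\dots,f_d)$ with $J\subseteq I\subseteq\overline{J}$ \cite[\S 8.3]{HS}. We allow some $f_i$ to be zero, and take $f_1=1$ if $I=A$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk:linear}
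Let $\Lambda=\mathbb{Z}[y_1,\dots,y_d]$ with its standard grading. For $n\geq 1$, the module $\Lambda/(y)^n$ has a graded resolution $E_n$ by finite free modules in degrees $0,\dots,d$. Its term in degree $0$ is $\Lambda$, and its term in degree $i\geq 1$ is a sum of copies of $\Lambda(-n-i+1)$ \cite{BE}. Fix graded chain maps $E_{n+1}\to E_n$ lifting the natural surjections. For degree reasons, the matrices of $E_{n+m}\to E_n$ in positive homological degrees have entries in $(y)^m$. Since $\Lambda/(y)^n$ is free over $\mathbb{Z}$, the complex $E_n\otimes_{\mathbb{Z}}A$ resolves $A[y]/(y)^n$ for every ring $A$.
\end{remark}

\begin{definition}
Let $f=(f_1,\dots,f_d)$ be a sequence in a ring $A$. The \textbf{derived quotient} of $A$ by the $n$th power of $f$ is
\[
Q_n(f):=E_n\otimes_\Lambda A,\qquad\text{where } y_i\mapsto f_i.
\]
It is a complex of finite free $A$-modules in degrees $0,\dots,d$, and $H_0(Q_n(f))=A/(f)^n$. These complexes form an inverse system, whose formation commutes with base change.
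\end{definition}

\section{Perfect factorizations}
\label{sec:factorization}

Throughout this section, $R$ is an excellent ring with $\dim R\leq d$, and $d\geq 1$. We prove the following two results.

\begin{theorem}\label{thm:factorization}
There is an integer $k$ such that, for every ideal $I$ of $R$ and every $n\geq 1$, the surjection $R/I^{n+k}\to R/I^n$ factors in $D(R)$ through a complex of finitely generated projective modules concentrated in degrees $0,\dots,d$.
\end{theorem}

\begin{theorem}\label{thm:syzygies}
Let $k$ be as in Theorem~\ref{thm:factorization}, and let $M$ be an $R$-module. For every flat resolution $(F,\partial)$ of $M$, every ideal $I$, every $n\geq 1$, and every $i\geq d$,
\[
I^{n+k}F_i\cap \partial F_{i+1}\subseteq I^n\,\partial F_{i+1}.
\]
If $M$ is finitely generated, then the containment holds for all $i\geq 0$ once $k$ is replaced by an integer $k_M$ depending only on $R$ and $M$.
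\end{theorem}

Two examples show the limits of these statements.

\begin{example}\label{ex:sharp}
Let $\fm$ be a maximal ideal of height $d$. Suppose the maps $R/\fm^{n+k}\to R/\fm^n$ factored through complexes of projectives in degrees $0,\dots,d-1$. Then they would vanish on $\Ext^d_R(-,R)$, and so $H^d_\fm(R)=0$. This contradicts Grothendieck's nonvanishing theorem.
\end{example}

\begin{example}
The constant $k_M$ must grow with the dimension, even for a hyperplane in affine space. Let $R=K[x,z_1,\dots,z_r]$ with $K$ a field, and let $M=R/(x)$. Put $w=z_1\cdots z_r$ and $I=(x+w,z_1^r,\dots,z_r^r)$. The element $u=\sum_{j=0}^{r-1}(x+w)^jw^{r-1-j}$ satisfies $xu=(x+w)^r-w^r\in I^r$. However, $u\equiv w^{r-1}\not\equiv 0$ modulo $I$. So $I^r\cap(x)\not\subseteq I\cdot(x)$, and $k_M\geq r$.
\end{example}

\subsection{Proofs}
\label{sec:factorization_proofs}

The first lemma bounds the higher homology of derived quotients. Its constant has to be independent of the sequence, and this is arranged by moving the sequence from the module into the ideal.

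\begin{lemma}\label{lem:derived_powers}
Let $B$ be an excellent ring of finite Krull dimension, and let $M$ be a finitely generated $B$-module. There is an integer $a$ with the following property. For every localization $A$ of $B[t]$, every sequence $f=(f_1,\dots,f_d)$ in $A$, and every $j\geq 1$, the system $H_j(M\otimes_BQ_n(f))$ is $a$-null.
\end{lemma}

\begin{proof}
Set $T=B[t,x_1,\dots,x_d]$. Regard $M[t]$ as a finitely generated $T$-module on which each $x_i$ acts by zero. Choose $a$ as in Example~\ref{ex:tor} for this module and for all $j\in\{1,\dots,d\}$.

Given $A$ and $f$, let $S=A[x_1,\dots,x_d]$, which is a localization of $T$. Put $y_i=x_i+f_i$ and $\fa=(y_1,\dots,y_d)$. Then $S=A[y_1,\dots,y_d]$ is also a polynomial ring on the $y_i$. By Remark~\ref{rmk:linear}, the complex $E_n\otimes_\Lambda S$ is a free resolution of $S/\fa^n$. The map $S\to S/(x)=A$ sends $y_i$ to $f_i$. Therefore
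\begin{equation}\label{eq:translation}
Q_n(f)\cong A\Lotimes_SS/\fa^n,
\end{equation}
compatibly with the transition maps, and
\[
H_j(M\otimes_BQ_n(f))\cong\Tor_j^S(M[t]\otimes_TS,\,S/\fa^n).
\]
This system is $a$-null for $1\leq j\leq d$ by the choice of $a$. It is zero for $j>d$.
\end{proof}

The next lemma replaces an ideal by a reduction, without assuming that $R$ is reduced.

\begin{lemma}\label{lem:reductions}
There is an integer $b$ such that $I^{n+b}\subseteq J^n$ for all $n\geq 1$, whenever $A$ is a test ring for $R$ and $J$ is a reduction of an ideal $I$ of $A$.
\end{lemma}

\begin{proof}
Let $N$ be the nilradical of $R[t]$, and choose $e$ with $N^e=0$. Let $c$ be the constant of Theorem~\ref{thm:MMRS}(2) for $R[t]/N$. Let $a_0$ be a constant as in Theorem~\ref{thm:MMRS}(1) that serves each pair $N^{j+1}\subseteq N^j$ with $0\leq j<e$. We also write $N$ for $NA$. We show by descending induction on $j$ that
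\[
I^{n+(e-j)(a_0+c)}N^j\subseteq J^nN^j\qquad\text{for all }n\geq 1.
\]

This is clear for $j=e$. Let $j<e$, and put $h=(e-j-1)(a_0+c)$ and $m=n+h+a_0$. Since $I^{m+c}\subseteq\overline{J^{m+c}}\subseteq J^m+N$, we have $I^{m+c}N^j\subseteq J^mN^j+N^{j+1}$. Both $I^{m+c}N^j$ and $J^mN^j$ lie in $I^mN^j$. Hence
\[
I^{m+c}N^j\subseteq J^mN^j+(I^mN^j\cap N^{j+1})\subseteq J^mN^j+I^{n+h}N^{j+1}\subseteq J^nN^j,
\]
where the last containment uses the induction hypothesis. Taking $j=0$ gives the claim with $b=e(a_0+c)$.
\end{proof}

From now on, $a$ is the constant of Lemma~\ref{lem:derived_powers} for $B=M=R$, and $b$ is the constant of Lemma~\ref{lem:reductions}. We set
\[
k:=b+da.
\]

\begin{proposition}\label{prop:local}
Let $A$ be a test ring for $R$, and let $J=(f_1,\dots,f_d)$ be a reduction of an ideal $I$ of $A$. For every $n\geq 1$, the surjection $A/I^{n+k}\to A/I^n$ factors in $D(A)$ through the natural map $Q_n(f)\to A/J^n\to A/I^n$.
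\end{proposition}

\begin{proof}
Write $Q_n=Q_n(f)$. By Lemma~\ref{lem:derived_powers} and Remark~\ref{rmk:ghost}, the map $\tau_{\geq 1}Q_{n+da}\to\tau_{\geq 1}Q_n$ is zero. Consider the distinguished triangle
\[
\tau_{\geq 1}Q_{n+da}\to Q_{n+da}\to A/J^{n+da}\to(\tau_{\geq 1}Q_{n+da})[1].
\]
It shows that $Q_{n+da}\to Q_n$ factors through a morphism $A/J^{n+da}\to Q_n$. On $H_0$ this morphism is the natural surjection. By Lemma~\ref{lem:reductions} we have $I^{n+k}\subseteq J^{n+da}$. The required factorization is
\[
A/I^{n+k}\to A/J^{n+da}\to Q_n\to A/J^n\to A/I^n.\qedhere
\]
\end{proof}

The reductions chosen at different primes are unrelated, so these factorizations need not glue. We use them instead to kill an obstruction class that is defined over $R$.

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
Denote the surjection $R/I^{n+k}\to R/I^n$ by $\rho$. Choose a resolution $G$ of $R/I^n$ by finite free modules. Let $P=(G_d\to\dots\to G_0)$ and $\Omega=\ker(G_d\to G_{d-1})$. There is a distinguished triangle
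\[
P\to R/I^n\xrightarrow{\theta}\Omega[d+1]\to P[1].
\]
So $\rho$ factors through $P$ provided that the class $\theta\rho\in\Ext_R^{d+1}(R/I^{n+k},\Omega)$ vanishes.

This Ext module commutes with flat base change. By Remark~\ref{rmk:test}(1), it suffices to show that $\theta_A\rho_A=0$ for each test ring $A$. Choose a reduction $(f_1,\dots,f_d)$ of $IA$. By Proposition~\ref{prop:local}, the map $\theta_A\rho_A$ factors through a morphism $Q_n(f)\to\Omega_A[d+1]$. Every such morphism is zero, because $Q_n(f)$ is a complex of free modules in degrees $0,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syzygies}]
Let $P$ be a complex as in Theorem~\ref{thm:factorization}. For $i\geq d$, the map
\[
\Tor_{i+1}^R(M,R/I^{n+k})\to\Tor_{i+1}^R(M,R/I^n)
\]
factors through $H_{i+1}(M\otimes_RP)=0$. By \eqref{eq:tor}, its vanishing is the asserted containment. If $M$ is finitely generated, Example~\ref{ex:tor} supplies constants for $\Tor_1,\dots,\Tor_d$. Take $k_M$ to be the maximum of $k$ and these $d$ constants.
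\end{proof}

\begin{remark}
Theorems~\ref{thm:factorization} and~\ref{thm:syzygies} also hold for every Noetherian local ring. The completion is excellent of the same dimension, and the vanishing of $\theta\rho$ can be checked there. For local rings and finitely generated modules, Theorem~\ref{thm:syzygies} is due to \cite{AHS}.
\end{remark}

\section{Schemes and proper morphisms}
\label{sec:schemes}

We now leave the affine setting. The first result says that $\cO_X/\cI^{n+l}\to\cO_X/\cI^n$ vanishes in the singularity category of $X$, with $l$ independent of $\cI$. The second is the uniform theorem on formal functions.

\begin{theorem}\label{thm:schemes}
Let $X$ be a separated excellent Noetherian scheme of finite Krull dimension. There is an integer $l$ such that, for every coherent ideal sheaf $\cI$ and every $n\geq 1$, the surjection $\cO_X/\cI^{n+l}\to\cO_X/\cI^n$ factors in $D_{\operatorname{Qcoh}}(X)$ through a perfect complex.
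\end{theorem}

\begin{theorem}\label{thm:formal_functions}
Let $R$ be an excellent ring of finite Krull dimension, $X\to\Spec(R)$ a proper morphism, and $\cF$ a coherent sheaf on $X$. There is an integer $l$ such that, for every ideal $I$ of $R$ and every $i$, the morphism of inverse systems
\[
H^i(X,\cF)/I^nH^i(X,\cF)\to H^i(X,\cF/I^n\cF)
\]
is an $l$-isomorphism.
\end{theorem}

\begin{example}
Take $i=0$ in Theorem~\ref{thm:formal_functions}. A section of $\cF/I^n\cF$ that lifts to $\cF/I^{n+l}\cF$ then lifts to a global section of $\cF$. The number of extra infinitesimal steps that must be checked is the same for all closed subschemes of the base.
\end{example}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
Fix $d\geq\max\{1,\dim X\}$ and an affine open cover $X=U_1\cup\dots\cup U_s$. The intersections $U_\sigma$, for $\varnothing\neq\sigma\subseteq\{1,\dots,s\}$, are affine. Let $k_0$ be a constant as in Theorem~\ref{thm:factorization} for all of their coordinate rings. We show that $l=sk_0$ works.

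We use approximation by perfect complexes \cite[Theorem 4.1]{LN}: on a quasi-compact quasi-separated scheme, a pseudo-coherent complex receives a map from a perfect complex whose cone has cohomology only below any prescribed degree. This gives a distinguished triangle
\[
P\to\cO_X/\cI^n\xrightarrow{\theta}C\to P[1],
\]
where $P$ is perfect and $\mathcal{H}^q(C)=0$ for $q>-d-s$.

For each $m$, the \v{C}ech spectral sequence gives $\Hom(\cO_X/\cI^m,C)$ a filtration with $s$ steps, natural in $m$. Its graded pieces are subquotients of
\[
\prod_{|\sigma|=p+1}\Ext^{-p}_{U_\sigma}\bigl((\cO_X/\cI^m)|_{U_\sigma},C|_{U_\sigma}\bigr),\qquad 0\leq p\leq s-1.
\]
If $P'$ is a complex of projectives on $U_\sigma$ in homological degrees $0,\dots,d$, then $\Ext^q_{U_\sigma}(P',C|_{U_\sigma})=0$ for $q>-s$. By Theorem~\ref{thm:factorization}, passing from $m$ to $m+k_0$ is therefore zero on each graded piece. Doing this $s$ times kills $\theta$. Hence $\cO_X/\cI^{n+sk_0}\to\cO_X/\cI^n$ lifts to $P$.
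\end{proof}

For Theorem~\ref{thm:formal_functions} we need a version of Lemma~\ref{lem:derived_powers} for complexes.

\begin{lemma}\label{lem:complexes}
Let $R$ be an excellent ring of finite Krull dimension, and let $C\in D(R)$ have bounded, finitely generated cohomology. Fix integers $i$ and $d\geq 1$. There is an integer $a_1$ such that, for every test ring $A$ and every sequence $f=(f_1,\dots,f_d)$ in $A$, the natural morphism
\[
H^i(C_A)/(f)^nH^i(C_A)\to H^i(C_A\otimes_AQ_n(f))
\]
is an $a_1$-isomorphism.
\end{lemma}

\begin{proof}
Let $T=R[t,x_1,\dots,x_d]$, and let the $x_i$ act on $C[t]$ by zero. Choose a bounded above cochain complex $G$ of finite free $T$-modules quasi-isomorphic to $C[t]$. Write $Z^i\subseteq G^i$ and $B^{i+1}\subseteq G^{i+1}$ for its cocycles and coboundaries. Let $a_1$ be a constant as in Theorem~\ref{thm:MMRS}(1) for both pairs.

Localize at $S=A[x_1,\dots,x_d]$, keeping the same notation, and let $\fa=(x_1+f_1,\dots,x_d+f_d)$. By \eqref{eq:translation}, the morphism in question is $H^i(G)/\fa^nH^i(G)\to H^i(G/\fa^nG)$. Its kernel is a quotient of $(\fa^nG^i\cap Z^i)/\fa^nZ^i$. The differential identifies its cokernel with $(\fa^nG^{i+1}\cap B^{i+1})/\fa^nB^{i+1}$. Both systems are $a_1$-null.
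\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal_functions}]
Both sides vanish unless $0\leq i\leq\dim X$, so we may fix $i$. Fix also $d\geq\max\{1,\dim R\}$. By flat base change and Remark~\ref{rmk:test}(1), it is enough to find one constant that works for all test rings $A$ and all ideals $I$ of $A$.

Choose a reduction $J=(f_1,\dots,f_d)$ of $I$. Lemma~\ref{lem:reductions} gives $I^{n+b}\subseteq J^n\subseteq I^n$. The kernel and cokernel under consideration are functorial for inclusions of ideals. So a constant $l'$ for $J$ yields the constant $l'+b$ for $I$.

Put $C=\mathbb{R}\Gamma(X,\cF)$. It has bounded, finitely generated cohomology because $X$ is proper. By the projection formula, the morphism for $J$ is the composite
\[
H^i(C_A)/J^nH^i(C_A)\xrightarrow{\alpha}H^i(C_A\otimes_AQ_n(f))\cong H^i(X_A,\cF_A\otimes_AQ_n(f))\xrightarrow{\beta}H^i(X_A,\cF_A/J^n\cF_A).
\]
Lemma~\ref{lem:complexes} shows that $\alpha$ is an $a_1$-isomorphism.

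For $\beta$, fix a finite affine cover of $X$. If $\Spec(B)$ is a member of the cover, then $B$ is excellent of finite dimension and $B\otimes_RA$ is a localization of $B[t]$. Apply Lemma~\ref{lem:derived_powers} to each such $B$ and the module of sections of $\cF$, and let $a_2$ be the largest resulting constant. The complexes
\[
W_n=\tau_{\geq 1}(\cF_A\otimes_AQ_n(f))
\]
have homology sheaves only in degrees $1,\dots,d$, and these sheaves form $a_2$-null systems. By Remark~\ref{rmk:ghost}, the system $(W_n)$ is $da_2$-null in $D_{\operatorname{Qcoh}}(X_A)$.

The kernel of $\beta$ is a quotient of $H^i(X_A,W_n)$, and its cokernel embeds in $H^{i+1}(X_A,W_n)$. Thus $\beta$ is a $da_2$-isomorphism. By Remark~\ref{rmk:null}, we may take $l=b+a_1+da_2$.
\end{proof}

\section{Upper bounds for vanishing in homology}
\label{sec:bounds}

We return to an excellent ring $R$ with $\dim R\leq d$ and $d\geq 1$, and to the constant $k=b+da$ of Section~\ref{sec:factorization_proofs}. For a ring map $R\to R'$ and an $R'$-module $N$, write $D_i(R'/R;N)=H_i(L_{R'/R}\Lotimes_{R'}N)$ for Andr\'e--Quillen homology \cite{And,Qui}.

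\begin{proposition}\label{prop:bounds}
Let $I$ be an ideal of $R$, and let $m,n\geq 1$.
\begin{enumerate}
\item For every $R/I^m$-module $N$ and every $i\geq 1$, the map $\Tor_i^R(R/I^{n+m+k},N)\to\Tor_i^R(R/I^n,N)$ is zero.
\item For every $R/I^n$-module $N$ and every $i\geq 2$, the map $D_i((R/I^{dn+k})/R;N)\to D_i((R/I^n)/R;N)$ is zero.
\end{enumerate}
\end{proposition}

Taking $N$ to be a residue field in the first part gives the following.

\begin{corollary}\label{cor:golod}
For every ideal $I$, every prime $\fp\supseteq I$, and every $n\geq 2k+2$, the homomorphism $R_\fp\to R_\fp/I^nR_\fp$ is Golod.
\end{corollary}

\begin{remark}\label{rmk:golod}
We use the standard criterion for a surjection of local rings $R'\to R''$ with residue field $\kappa$ to be Golod \cite{Lev}. Let $Y$ be a minimal free resolution of $\kappa$ over $R'$ with a graded-commutative dg algebra structure; one exists by \cite[\S 6.3]{Avr}. The surjection is Golod if $H_{\geq 1}(Y\otimes_{R'}R'')$ has a basis represented by cycles in $\fm_{R''}(Y\otimes_{R'}R'')$ whose pairwise products, including squares, are zero.
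\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Both Tor and Andr\'e--Quillen homology commute with flat base change. So we may work over a test ring $A$, with an ideal $I$ of $A$ and a reduction $J=(f_1,\dots,f_d)$. Write $Q_n=Q_n(f)$.

For (1), Proposition~\ref{prop:local} factors $A/I^{n+m+k}\to A/I^n$ through $Q_{n+m}$, and hence through the transition map $Q_{n+m}\to Q_n$. By Remark~\ref{rmk:linear}, the matrices of this map in positive degrees have entries in $J^m$. They become zero after tensoring with $N$.

For (2), we work with animated (simplicial commutative) $A$-algebras. Use \eqref{eq:translation} to regard $(Q_n)$ as a tower of these, and put $r=dn$. We first construct a morphism of animated $A$-algebras $A/J^{r+da}\to Q_r$.

By the step-by-step construction of simplicial resolutions \cite[Chapter IX]{And}, the algebra $A/J^{r+da}$ is the colimit of a sequence $A\to A^{(1)}\to A^{(2)}\to\cdots$. Here $A^{(1)}$ is obtained by attaching $1$-cells that kill generators of $J^{r+da}$. For $j\geq 1$, the algebra $A^{(j+1)}$ is obtained by attaching $(j+1)$-cells along classes in $\pi_j(A^{(j)})$. The generators vanish in $\pi_0(Q_{r+da})$, so there is a morphism $A^{(1)}\to Q_{r+da}$.

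Suppose that $1\leq j\leq d$ and that a morphism $A^{(j)}\to Q_{r+(d-j+1)a}$ has been constructed. By Lemma~\ref{lem:derived_powers}, the attaching classes map to zero in $\pi_j(Q_{r+(d-j)a})$. So the composite to $Q_{r+(d-j)a}$ extends over $A^{(j+1)}$. After $d$ steps we have a morphism $A^{(d+1)}\to Q_r$. It extends over all remaining cells, since $\pi_j(Q_r)=0$ for $j>d$.

With $S$, $y_i$, and $\fa$ as in the proof of Lemma~\ref{lem:derived_powers}, put
\[
K=A\Lotimes_SS/(y_1^n,\dots,y_d^n).
\]
The sequence $y_1^n,\dots,y_d^n$ is regular in $S$. Base change for the cotangent complex therefore gives $L_{K/A}\cong K^{d}[1]$. Moreover $\fa^{dn}\subseteq(y_1^n,\dots,y_d^n)$, and $\pi_0(K)=A/(f_1^n,\dots,f_d^n)$. Together with Lemma~\ref{lem:reductions}, this gives morphisms of animated $A$-algebras
\[
A/I^{dn+k}\to A/J^{dn+da}\to Q_{dn}\to K\to A/I^n.
\]
Their composite is the natural surjection, as that is the only $A$-algebra map between these two quotients of $A$. The induced map on $D_i$ thus factors through $H_i(L_{K/A}\Lotimes_KN)=H_i(N^{d}[1])$, which is zero for $i\geq 2$.
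\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:golod}]
Let $\kappa$ be the residue field of $R_\fp$, and let $Y$ be its minimal dg algebra resolution over $R_\fp$. Put $s=n-k-1$, so that $s\geq 1$ and $2s\geq n$. By Proposition~\ref{prop:bounds}(1) with $m=1$ and $N=\kappa$, the map $H_i(Y/I^nY)\to H_i(Y/I^sY)$ is zero for $i\geq 1$. Hence every class of positive degree in $H(Y/I^nY)$ is represented by a cycle in $I^sY/I^nY$. Such cycles lie in $\fp(Y/I^nY)$, and the product of any two is zero because $2s\geq n$. The criterion in Remark~\ref{rmk:golod} now applies.
\end{proof}

\end{document}
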